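\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[itemize]{label={--}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\ms}{\mathscr}
\newcommand{\mc}{\mathcal}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathbb A}
\newcommand{\X}{{\bm{\mathsf X}}}
\newcommand{\x}{{\bm{\mathsf x}}}
\newcommand{\up}{{\uparrow}}

\title{Well-posedness in stochastic extensive form:\\ A direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
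Rapsch's theorem on stochastic extensive forms states that well-posedness can be decided scenario by scenario and that it is equivalent to up-discreteness and regularity of the underlying forest. The known proof reduces the problem to classical extensive forms and then invokes the classification of Al\'os-Ferrer, Kern, and Ritzberger. Here, a short proof from the axioms is given, including that classification. It rests on one elementary lemma, according to which strategies can be told, move by move, to keep or to discard a fixed outcome. In addition, a normal form for action path choices yields a short proof that action path data induce stochastic extensive forms.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

In a finite game tree, every strategy profile produces exactly one outcome. Once moves may accumulate, this can fail, as is familiar from continuous time (\cite{SS89}). Al\'os-Ferrer and Ritzberger, later joined by Kern, determined the trees on which it remains true (\cite{AR08,AKR11}, building on \cite{AR05}; see also the monograph \cite{AR16}). In \cite{RI,RII}, Rapsch extends their framework to \emph{stochastic extensive forms}, where an exogenous scenario selects one tree of a forest and choices are adapted to information about that scenario. The main theorem of \cite{RII} (Theorem~3.11 together with Corollary~3.13) says that such a form is well-posed iff it is so in every scenario, and iff its forest is up-discrete and regular. The other principal result (Theorem~2.6) provides examples, constructed from time-indexed paths of action. Both reappear in the thesis \cite{RThesis}.

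The proof of the main theorem in \cite{RII} has two stages. The first develops information sets, compares three notions of strategy, and proves an extension lemma in order to pass to a single scenario. The second quotes \cite[Theorem~6, Corollary~5]{AKR11}, which in turn rest on \cite{AR08}. The order-theoretic difficulty lies entirely in these quoted results.

The present paper replaces both stages with short arguments from the axioms. An available choice splits the move at which it is available, but no later node. Hence, no information set occurs twice along a decision path, and a strategy profile may be instructed independently at each move of that path to keep or to discard its outcome $w$. Keeping $w$ throughout shows that $w$ is attainable. Keeping $w$ above a chain without maximum and discarding it from there on gives a profile with no outcome at all. This one profile proves the necessity of up-discreteness, whatever the agents' information, with no auxiliary form and no distinction between types of histories. Sufficiency takes one application of Zorn's lemma, and the reduction to scenarios comes down to one pair of identities. For action path forms, all choices are put into a common normal form, from which the axioms can be read off.

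Several ingredients are due to others. The existence proof is a compressed form of Al\'os-Ferrer and Ritzberger's argument with maximal chains of undiscarded nodes. That two outcomes part at a last common move is their \emph{selectiveness}, and its use for uniqueness and regularity is theirs as well (\cite{AR08,AKR11}, \cite[Chapter~5]{AR16}). That a path meets no information set twice goes back to \cite{AR05}, and is used for attainability in \cite{RII}. Self-defeating strategies go back to \cite{SS89} and also occur in \cite{AR08}. What is offered here is the organisation of these ideas around Lemmata~\ref{lem:local} and~\ref{lem:normal}, and the brevity that results.

Three comments on scope are in order. First, no result from the cited literature is used; we work in set theory with the axiom of choice. Second, one clause in the definition of well-posedness in \cite{RII} needs a correction without which the theorem is false, see Remark~\ref{rmk:reading}. Third, \cite[Corollary~3.12]{RII} is a separate statement about all pseudo-extensive forms on a given forest. Its sufficiency part is obtained below; its converse is neither needed nor considered. All proofs are collected in the appendix, section by section.

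\section*{Notation}
\begin{itemize}
\item $\up x$ = the set of nodes containing the node $x$; nodes are ordered by inclusion, so that a maximum is a largest set;
\item $\bigcap h$ = the intersection of all members of a non-empty family of sets $h$;
\item $f_{<t}$ = the restriction of a path $f$ to the times before $t$, and $f^i$ = its $i$-th component.
\end{itemize}

\section{Stochastic extensive forms}\label{sec:sef}

This section fixes the definitions, all taken from \cite{RI,RII}, and states the lemma on which Section~\ref{sec:wp} is based.

\subsection{Preliminaries: Stochastic decision forests}

A \emph{decision forest} on a set $W$ of \emph{outcomes} is a non-empty set $F$ of subsets of $W$, the \emph{nodes}, such that each $\up x$ is a chain containing a maximal node (a \emph{root}), and
\[ w\mapsto p_w=\{x\in F\mid w\in x\} \]
is a bijection from $W$ onto the set of maximal chains.\footnote{\cite[Definition~1.2]{RII} asks for a bijection $f$ with $w\in x\Leftrightarrow x\in f(w)$, which says that $f(w)=p_w$.} Thus, every chain lies in some $p_w$, nodes are non-empty, and two nodes that meet are nested. A \emph{move} is a node strictly containing another node, and $X$ is the set of moves. For a move $x$, the chain $\up x$ is not maximal, whence:
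\begin{itemize}
\item[(F)] If $w\in x\in X$, then there is a node $y$ with $w\in y\subsetneq x$.
\end{itemize}

Let $(\Omega,\ms E)$ be a non-empty measurable space of \emph{scenarios}. A \emph{stochastic decision forest} $(F,\pi,\X)$ consists of a decision forest $F$, a surjection $\pi\colon F\to\Omega$ whose fibres $T_\omega$ are the connected components of $F$, and a set $\X$ of \emph{random moves}. These are maps $\x\colon D_\x\to X$ with $D_\x\in\ms E\setminus\{\emptyset\}$ and $\x(\omega)\in T_\omega$, whose images together cover $X$. The root of $T_\omega$ is denoted by $W_\omega$. For $c\subseteq W$, we call $c\cap W_\omega$ the \emph{trace} of $c$ in $\omega$.

A \emph{choice} is a non-empty union of nodes. The set of \emph{immediate predecessors} of $c\subseteq W$ is
\[ P(c)=\big\{x\in F \;\big|\; \up x=\{z\in\up y\mid z\not\subseteq c\}\text{ for some node }y\subseteq c\big\}. \]
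A node $y$ as in this formula satisfies $y\subseteq x\not\subseteq c$, and all nodes involved belong to the same tree. Hence:
\begin{itemize}
\item[(P1)] Any $x\in P(c)$ is a move, and $\emptyset\neq x\cap c\neq x$.
\item[(P2)] $P(c\cap W_\omega)=P(c)\cap T_\omega$ for all $\omega\in\Omega$.
\end{itemize}

Let $\tilde\X\subseteq\X$. A choice $c$ is \emph{non-redundant} iff $P(c)\cap T_\omega=\emptyset$ implies $c\cap W_\omega=\emptyset$. It is \emph{$\tilde\X$-complete} iff $\x^{-1}(P(c))\in\{\emptyset,D_\x\}$ for all $\x\in\tilde\X$, and \emph{available at $\x$} iff $\x^{-1}(P(c))=D_\x$. An \emph{exogenous information structure} $\ms F$ on $\tilde\X$ assigns to each $\x\in\tilde\X$ a $\sigma$-algebra $\ms F_\x\subseteq\ms E$ on $D_\x$. A \emph{reference choice structure} $\ms C$ on $\tilde\X$ assigns to it a set $\ms C_\x$ of non-redundant, $\tilde\X$-complete choices available at $\x$. A choice $c$ is \emph{$\ms F$-$\ms C$-adapted} iff it is non-redundant and $\tilde\X$-complete, and $\x^{-1}(P(c\cap c'))\in\ms F_\x$ whenever $c$ is available at $\x\in\tilde\X$ and $c'\in\ms C_\x$.

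\subsection{Definition: Stochastic extensive forms}

Given a set $I$ of \emph{agents} and sets of choices $C^i$, $i\in I$, put, for $x\in X$ and $\x\in\X$,
\[ A^i(x)=\{c\in C^i\mid x\in P(c)\},\qquad A^i(\x)=\{c\in C^i\mid \x^{-1}(P(c))\neq\emptyset\}. \]
Let $J(x)$ be the possibly empty set of agents $i$ with $A^i(x)\neq\emptyset$, and let $\X^i$ be the set of $\x$ with $A^i(\x)\neq\emptyset$.

\begin{definition}[Definition 1.7 in \cite{RII}]\label{def:sef}
A \emph{stochastic pseudo-extensive form} is a tuple $\F=(F,\pi,\X,I,\ms F,\ms C,C)$ with the following properties. $(F,\pi,\X)$ is a stochastic decision forest. For each $i\in I$, $\ms F^i$ is an exogenous information structure and $\ms C^i$ a reference choice structure on $\X^i$, $C^i$ is a set of $\ms F^i$-$\ms C^i$-adapted choices, and $(\x,\omega)\mapsto\x(\omega)$ is injective on the pairs with $\x\in\X^i$, $\omega\in D_\x$. Moreover:\footnote{Two misprints are corrected in line with the proofs in \cite{RII}: there, Axiom~2 has $C^i$ for $A^i(x)$, and Axiom~3 has $y\subseteq c'$ for $y'\subseteq c'$.}
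\begin{enumerate}
\item If $c,c'\in C^i$ and $P(c)\cap P(c')\neq\emptyset$, then $P(c)=P(c')$, and in each scenario the traces of $c$ and $c'$ are equal or disjoint.
\item If $x\in X$ and $c^i\in A^i(x)$ for $i\in J(x)$, then some $w\in x$ lies in all $c^i$.
\item For disjoint $y,y'\in T_\omega$, there are $i\in I$ and $c,c'\in C^i$ with $y\subseteq c$, $y'\subseteq c'$, and $c\cap c'\cap W_\omega=\emptyset$.
\item If $i\in J(x)$ and $y\subsetneq x$ is a node, then $y\subseteq c$ for some $c\in A^i(x)$.
\item If $A^i(\x)\cap A^i(\x')\neq\emptyset$, then $\ms F^i_\x=\ms F^i_{\x'}$ and $\ms C^i_\x=\ms C^i_{\x'}$.
\item An $\ms F^i$-$\ms C^i$-adapted choice $c'$ belongs to $C^i$ if each of its non-empty traces is the trace of a member of $C^i$ and $P(c')=P(c)$ for some $c\in C^i$.
\end{enumerate}
$\F$ is a \emph{stochastic extensive form} iff, in addition:
\begin{enumerate}
\item[3'.] In Axiom~3, one can take $c,c'\in A^i(x)$ for a move $x\supseteq y\cup y'$.
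\end{enumerate}
If $\Omega$ is a singleton, then $(F,I,C)$ is called a \emph{classical} (pseudo-) extensive form.
\end{definition}

\subsection{Strategies}

Let us call the non-empty sets $A^i(x)$ the \emph{menus} of $i$. A \emph{strategy} $s^i$ selects one element from each menu of $i$. We write $s^i(x)$ for the element selected from $A^i(x)$, and $S$ for the set of strategy profiles.

This is \cite[Definition~1.13]{RII}, where an available choice is selected on each level set of $\x\mapsto A^i(\x)$, $\x\in\X^i$. Indeed, completeness gives $A^i(\x)=A^i(\x(\omega))$ for these $\x$, and their images cover the moves at which $i$ is active. Thus, level sets and menus correspond one-to-one.

\begin{lemma}\label{lem:local}
Let $\F$ be a stochastic pseudo-extensive form.
\begin{enumerate}
\item\label{it:split} \emph{(No splitting)} If $c\in A^i(x)$ meets a node $y\subsetneq x$, then $y\subseteq c$.
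\item\label{it:path} \emph{(Prescription)} For all $w\in W$ and $G\subseteq p_w$, there is $s\in S$ such that all moves $x\in p_w$ and all $i\in J(x)$ satisfy
\[ w\in s^i(x)\quad\Longleftrightarrow\quad x\in G. \]
\item\label{it:fork} \emph{(Forks)} Suppose that Axiom~3' holds, and let $v,w\in W_\omega$ be distinct. Then, there is a smallest node $v\vee w$ containing both. It is a move, and there is $i\in J(v\vee w)$ such that no member of $A^i(v\vee w)$ contains both $v$ and $w$.
\end{enumerate}
\end{lemma}

\section{Action path stochastic extensive forms}\label{sec:ap}

We now describe the construction of \cite[Section~2]{RII}. The proof of the main theorem in Section~\ref{sec:wp} does not depend on it.

\subsection{Preliminaries: Action path stochastic decision forest data}

Let $\T$ be a total order with minimum $0$, $I$ a non-empty finite set, and $\A=\prod_{i\in I}\A^i$ a product of non-empty metric spaces. Let $W\subseteq\Omega\times\A^\T$ project onto $\Omega$. For $t\in\T$, $\eta\in\A^{[0,t)}$, and $\omega\in\Omega$, put
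\begin{align*}
x_t(\omega,\eta)&=\{(\omega,f)\in W\mid f_{<t}=\eta\}, & D_{t,\eta}&=\{\omega\mid |x_t(\omega,\eta)|\ge2\},\\
M^i_t(\omega,\eta)&=\{f^i(t)\mid(\omega,f)\in x_t(\omega,\eta)\}, & D^i_{t,\eta}&=\{\omega\mid |M^i_t(\omega,\eta)|\ge2\}\subseteq D_{t,\eta}.
\end{align*}
For $w=(\omega,f)\in W$, write $x_t(w)=x_t(\omega,f_{<t})$ and $x_\infty(w)=\{w\}$, where $\infty$ is a new symbol above $\T$. Let $F$ consist of all $x_u(w)$ with $u\in\T\cup\{\infty\}$ and $w\in W$, and let $\pi$ return the scenario of a node. Let $\X$ consist of the maps $\x_t(\eta)\colon\omega\mapsto x_t(\omega,\eta)$ on $D_{t,\eta}$, whenever this set is non-empty. The assumptions are:
\begin{itemize}
\item \textbf{SDF0.} All $D_{t,\eta}$ belong to $\ms E$.
\item \textbf{SDF1.} If $x_t(w)=x_u(w)$ for distinct $t,u\in\T$, then $x_t(w)=\{w\}$.
\item \textbf{SDF2.} If $\tilde f\in\A^\T$, $\T'\subseteq\T$, and $x_t(\omega,\tilde f_{<t})\in F$ for all $t\in\T'$, then there is $(\omega,f)\in W$ with $f_{<t}=\tilde f_{<t}$ for all $t\in\T'$.
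\end{itemize}

\subsection{Information, history structures, and adapted choices}

For $i\in I$, let $\ms F^i$ be an exogenous information structure on $\tilde\X^i=\{\x_t(\eta)\mid D^i_{t,\eta}\neq\emptyset\}$. For $t\in\T$, let $\mc H^i_t$ be a partition of $\{\eta\mid D^i_{t,\eta}\neq\emptyset\}$ such that $\eta\mapsto\ms F^i_{\x_t(\eta)}$ is constant on each cell $H\in\mc H^i_t$. Then, $D_{t,\eta}$ is constant on $H$ too, and we denote it by $D_H$. A cell is always understood to carry its indices $i$ and $t$.

For such a cell and a family $B=(B_\omega)_{\omega\in D}$ of subsets of $\A^i$, where $D\subseteq\Omega$, let
\[ c(H,B)=\{(\omega,f)\in W\mid \omega\in D,\ f_{<t}\in H,\ f^i(t)\in B_\omega\}. \]
For $g\colon D\to\A^i$, we write $c(H,g)$ in the case $B_\omega=\{g(\omega)\}$. The set $c=c(H,B)$ is \emph{admissible} iff
\begin{itemize}
\item \textbf{C0.} $c\neq\emptyset$;
\item \textbf{C1.} $x_t(w)\not\subseteq c$ for all $w\in c$;
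\item \textbf{C2.} for each $\eta\in H$, $c$ meets $x_t(\omega,\eta)$ for all or for no $\omega\in D_H$.
\end{itemize}

For $\x=\x_t(\eta)\in\tilde\X^i$, let $\ms C^i_\x$ consist of the admissible sets $c(H,B)$ that meet every value of $\x$, where $H\in\mc H^i_t$ and $B$ is a constant family on $D_\x$ with a Borel set as its value. Call $g\colon D\to\A^i$ \emph{eligible for $H$} iff $D\in\ms E$ and $c(H,g)$ is admissible, is $\ms F^i$-$\ms C^i$-adapted, and meets $x_t(\omega,\eta)$ for all $(\omega,\eta)\in D\times H$. Let $C^i$ consist of all $c(H,g)$ with $H$ a cell of $i$ and $g$ eligible for it. The remaining assumptions are:
\begin{itemize}
\item \textbf{SEF0.} If $\emptyset\neq J\subseteq I$ and $a^j\in M^j_t(\omega,\eta)$ for $j\in J$, then some $(\omega,f)\in x_t(\omega,\eta)$ has $f^j(t)=a^j$ for all $j\in J$.
\item \textbf{SEF2.} If $\eta\in H\in\mc H^i_t$, $\omega\in D^i_{t,\eta}$, and $a\in M^i_t(\omega,\eta)$, then some $g\colon D_H\to\A^i$ with $g(\omega)=a$ is eligible for $H$.
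\item \textbf{$\psi$-SEF3.} If $(\omega,f),(\omega,f')\in W$ and $f(t_0)\neq f'(t_0)$, then there are $t\le t_0$ and $i\in I$ with $f^i(t)\neq f'^i(t)$ and $\omega\in D^i_{t,f_{<t}}\cap D^i_{t,f'_{<t}}$.
\item \textbf{SEF3.} If $(\omega,f),(\omega,f')\in W$ are distinct, then $f$ and $f'$ have a first time of disagreement.
\end{itemize}
The labels are those of \cite{RII}, without the prefix AP. Assumptions SDF3 and SEF1 of that paper are not needed.

\subsection{Action path stochastic extensive form data}

Assume all of the above except SEF3. The key point is that SEF2 makes an agent's possible actions constant on each cell. For $H\in\mc H^i_t$, let $N_H=\{x_t(\omega,\eta)\mid\omega\in D_H,\ \eta\in H\}$.

\begin{lemma}[Normal form]\label{lem:normal}
$(F,\pi,\X)$ is a stochastic decision forest, and a move $x_t(\omega,\eta)$ determines $t$, $\omega$, and $\eta$. Moreover, for each $H\in\mc H^i_t$:
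\begin{enumerate}
\item\label{it:M} For $\omega\in D_H$, the set $M_H(\omega)=M^i_t(\omega,\eta)$ is independent of $\eta\in H$ and has at least two elements.
\item\label{it:P} If $B=(B_\omega)_{\omega\in D_H}$ satisfies
\begin{equation}\tag{$\ast$}\label{eq:proper}
\emptyset\neq B_\omega\cap M_H(\omega)\neq M_H(\omega)\qquad\text{for all }\omega\in D_H,
\end{equation}
then $c(H,B)$ is an admissible, non-redundant, $\X$-complete choice, and $P(c(H,B))=N_H$.
\item\label{it:C} A map $g$ is eligible for $H$ iff it has domain $D_H$, $g(\omega)\in M_H(\omega)$ for all $\omega\in D_H$, and $c(H,g)$ is adapted. For $\eta\in H$, $\ms C^i_{\x_t(\eta)}$ consists of the sets $c(H,B)$ with $B$ constant, Borel, and satisfying \eqref{eq:proper}.
\end{enumerate}
\end{lemma}

\begin{thm}[Theorem 2.6 in \cite{RII}]\label{thm:ap}
$\F=(F,\pi,\X,I,\ms F,\ms C,C)$ is a stochastic pseudo-extensive form. Under SEF3, it is a stochastic extensive form.
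\end{thm}

\section{Well-posedness}\label{sec:wp}

In this section, $\F$ is an arbitrary stochastic pseudo-extensive form unless stated otherwise.

\subsection{Histories}

A \emph{history} is a non-empty, non-maximal, upward closed chain $h\subseteq F$. Its \emph{continuations} are the non-empty chains $p_w\setminus h$, $w\in\bigcap h$. Each node of a continuation is strictly contained in each node of $h$, and hence is a subset of $\bigcap h$. Following \cite{AR08}, $F$ is
\begin{itemize}
\item \emph{up-discrete} iff every non-empty chain has a maximum;
\item \emph{weakly up-discrete} iff, for each move $x$, every maximal chain in $\{y\in F\mid y\subsetneq x\}$ has a maximum;
\item \emph{coherent} iff every history without minimum has a continuation with a maximum;
\item \emph{regular} iff $\up x\setminus\{x\}$ has an infimum for each node $x$ that is not a root.
\end{itemize}
The first property plainly implies the second and the third.

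\subsection{Induced outcomes and well-posedness}

\begin{definition}[Definition 3.7 in \cite{RII}]\label{def:wp}
For $s\in S$, a history $h$, and $w\in\bigcap h$, let
\[ R(w,s\mid h)=\Big\{v\in\bigcap h\ \Big|\ v\in s^i(x)\text{ for all }x\in X\text{ with }w\in x\subseteq\bigcap h\text{ and all }i\in J(x)\Big\}. \]
The outcome $w$ is \emph{compatible with $s$ given $h$} iff $w\in R(w,s\mid h)$. $\F$ is \emph{well-posed} iff, given any history $h$:
\begin{enumerate}[(a)]
\item every $w\in\bigcap h$ is compatible with some $s\in S$;
\item every $s\in S$ has a compatible outcome;
\item every $s\in S$ has at most one compatible outcome $w$, and then $R(w,s\mid h)=\{w\}$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rmk:reading}
In \cite{RII}, $R$ is printed without the restriction $v\in\bigcap h$. This has no effect on compatibility, and so concerns only the last clause of (c). There, however, the restriction is necessary. Let $\Omega=\{1,2\}$, and let one agent with trivial $\sigma$-algebra move once, the choices and reference choices being $\Omega\times\{a\}$ and $\Omega\times\{b\}$. The unrestricted $R$ has two elements, although both scenarios are well-posed. The proof in \cite{RII} accordingly works with $R\cap W_\omega$. Theorem~\ref{thm:scenario} and its proof below hold verbatim under that reading too. But Theorem~\ref{thm:order} would still fail for a finite two-stage game whose second mover does not observe the first move, because the second mover's choice is not contained in the node reached.
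\end{remark}

For $\omega\in\Omega$, let $C^i_\omega=\{c\cap W_\omega\mid c\in C^i\}\setminus\{\emptyset\}$ and $C_\omega=(C^i_\omega)_{i\in I}$. The first half of the main theorem reads as follows.

\begin{thm}[Proposition 3.10 and Theorem 3.11 in \cite{RII}]\label{thm:scenario}
Each $(T_\omega,I,C_\omega)$ is a classical pseudo-extensive form, and a classical extensive form if $\F$ satisfies Axiom~3'. $\F$ has Property (a), (b), (c), or is well-posed, iff the same is true of $(T_\omega,I,C_\omega)$ for all $\omega\in\Omega$, respectively.
\end{thm}

The second half is proved directly on the forest, independently of the first, through the following statements.

\begin{proposition}\label{prop:parts}
\leavevmode
\begin{enumerate}
\item\label{it:a} Property (a) always holds.
\item\label{it:b} If $F$ is weakly up-discrete and coherent, then (b) holds.
\item\label{it:c} Under Axiom~3', (c) holds and $F$ is regular.
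\item\label{it:nec} Under Axiom~3', (b) implies that $F$ is up-discrete.
\end{enumerate}
\end{proposition}

\begin{thm}[Corollary 3.13 in \cite{RII}; for one scenario, \cite{AKR11}]\label{thm:order}
For a stochastic extensive form $\F$, the following are equivalent:
\begin{enumerate}
\item $\F$ is well-posed.
\item $F$ is weakly up-discrete, coherent, and regular.
\item $F$ is up-discrete and regular.
\item $F$ is up-discrete.
\end{enumerate}
\end{thm}

\subsection{Well-posedness of action path stochastic extensive forms}

Combining the two constructions recovers \cite[Theorem~3.22]{RII}, along with a converse of the kind obtained in \cite{RThesis}.

\begin{corollary}\label{cor:ap}
Under SEF3, the form in Theorem~\ref{thm:ap} is well-posed iff, for each $w\in W$, the set $\T_w=\{t\in\T\mid x_t(w)\neq\{w\}\}$ is well-ordered. In particular, it is well-posed if $\T$ is well-ordered.
\end{corollary}

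\section*{Conclusion}
\addcontentsline{toc}{section}{Conclusion}

In a stochastic extensive form, attainability, uniqueness, and regularity follow from the axioms alone. Only existence of outcomes is at stake, and it fails precisely when some chain has no first node. The information structure cannot prevent this failure, since it is brought about by prescriptions along a single decision path. Beyond the definition of strategies, the arguments for Theorem~\ref{thm:order} use only Axioms 1, 2, 4, and~3', which explains why exogenous information leaves no trace in the criterion.

\phantomsection
\newpage
\appendix
\section{Proofs}

\subsection{Section~\ref{sec:sef}}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
(Ad \ref{it:split}): By Axiom~4, $y\subseteq c'$ for some $c'\in A^i(x)$. The traces of $c$ and $c'$ in $\pi(x)$ meet, and so they agree by Axiom~1.\smallskip

(Ad \ref{it:path}): Let $x\in p_w$ be a move and $i\in J(x)$. By (F) and Axiom~4, the members of $A^i(x)$ cover $x$. One of them, $c$, thus contains $w$. By (P1), another one contains a point of $x\setminus c$, and by Axiom~1 it omits $w$. So, either prescription can be met at $x$.

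If $y\subsetneq x$ are moves and $c\in A^i(x)$, then $y\cap c\in\{\emptyset,y\}$ by Part~\ref{it:split}, whence $c\notin A^i(y)$ by (P1). Therefore, distinct moves in $p_w$ at which $i$ is active have distinct menus, and the prescriptions can be met simultaneously. On the remaining menus, select arbitrarily.\smallskip

(Ad \ref{it:fork}): The distinct maximal chains $p_v$ and $p_w$ contain incomparable, hence disjoint, nodes $y\ni v$ and $y'\ni w$. Take $x,i,c,c'$ as in Axiom~3'. By Axiom~1, any member of $A^i(x)$ containing $v$ has the same trace in $\omega$ as $c$, and so omits $w$. By Axiom~4, then, no node strictly contained in $x$ contains both $v$ and $w$. As $p_v$ is a chain, $x$ is the smallest node containing both.
\end{proof}

\subsection{Section~\ref{sec:ap}}

\begin{proof}[Proof of Lemma~\ref{lem:normal}]
(Ad forest): The nodes containing $w$ are the $x_u(w)$, $u\in\T\cup\{\infty\}$. They form a chain $p_w$ running from the root $x_0(w)=W_\omega$ down to $\{w\}$. This chain is maximal and determines $w$. Every non-empty chain lies in some $p_w$. This is clear if it contains a singleton. Otherwise, its members $x_t(\omega,\eta)$ have the same $\omega$, and any two share an outcome. The corresponding $\eta$ thus have a common extension $\tilde f\in\A^\T$, and SDF2 applies. Hence, $F$ is a decision forest whose components are the fibres of $\pi$.

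The moves are the nodes with at least two elements, so $\X$ covers them, and its domains are events by SDF0. By SDF1, a move determines $t$; any of its elements then determines $\omega$ and $\eta$. In particular, distinct random moves have disjoint images, and for fixed $i$, distinct cells $H$ have disjoint sets $N_H$.\smallskip

(Ad \ref{it:M}): Let $g\colon D\to\A^i$ be eligible for $H$. For $(\omega,\eta)\in D\times H$, the set $c(H,g)$ meets $x_t(\omega,\eta)$, but by C1 does not contain it. So, $M^i_t(\omega,\eta)$ contains $g(\omega)$ and a further point. Hence, $D\subseteq D^i_{t,\eta}\subseteq D_H$, and C0 and C2 force $D=D_H$.

Eligible maps exist by SEF2. Thus, $D^i_{t,\eta}=D_H$ for all $\eta\in H$, and SEF2 applies at every $\omega\in D_H$. Any $a\in M^i_t(\omega,\eta)$ is therefore the value $g(\omega)$ of an eligible map, and so lies in $M^i_t(\omega,\eta')$ for all $\eta'\in H$.\smallskip

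(Ad \ref{it:P}): Let $c=c(H,B)\subseteq\bigcup N_H$. Condition \eqref{eq:proper} says that $c$ meets every node in $N_H$ and contains none. Hence, $c$ is admissible, and it is a choice because singletons are nodes. Membership in $c$ depends only on the scenario and on the path up to and including $t$. Thus,
\begin{equation}\label{eq:cut}
x_u(w)\subseteq c\quad\Longleftrightarrow\quad u>t,\qquad\text{for all }w\in c.
\end{equation}
For any node $y\subseteq c$ and $w\in y$, it follows that $\{z\in\up y\mid z\not\subseteq c\}=\up x_t(w)$. So, $P(c)=\{x_t(w)\mid w\in c\}=N_H$. This set meets $T_\omega$ for all $\omega\in D_H$ and is a union of images of random moves, which gives non-redundancy and completeness.\smallskip

(Ad \ref{it:C}): The conditions on $g$ are necessary by the proof of Part~\ref{it:M} and sufficient by Part~\ref{it:P}. A member $c(H',B)$ of $\ms C^i_{\x_t(\eta)}$ meets $x_t(\omega,\eta)$ for all $\omega\in D_H$. This forces $H'=H$ and, together with C1, gives \eqref{eq:proper}. The converse is Part~\ref{it:P} again.
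\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ap}]
By Lemma~\ref{lem:normal}, each member of $C^i$ is of the form $c(H,g)$ with predecessor set $N_H$, and by SEF2, each cell occurs. Hence, $\X^i=\tilde\X^i$. By the same lemma, $\ms C^i$ is a reference choice structure and evaluation is injective. Members of $C^i$ are adapted by definition.\smallskip

(Ad Axioms 1, 5): The sets $N_H$ of agent $i$ are pairwise disjoint. The traces of $c(H,g)$ and $c(H,g')$ in $\omega\in D_H$ are equal if $g(\omega)=g'(\omega)$ and disjoint otherwise; for $\omega\notin D_H$, both are empty. On $H$, $\ms F^i_{\x_t(\eta)}$ is constant by assumption, and $\ms C^i_{\x_t(\eta)}$ by Lemma~\ref{lem:normal}.\ref{it:C}.\smallskip

(Ad Axiom 2): At $x=x_t(\omega,\eta)$, each $c^i\in A^i(x)$ prescribes one element of $M^i_t(\omega,\eta)$. Apply SEF0 if $J(x)\neq\emptyset$; otherwise, any $w\in x$ will do.\smallskip

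(Ad Axiom 4): Let $x\in N_H$ and $w\in y\subsetneq x$. Then, $x=x_t(w)$ and $y=x_u(w)$ with $u>t$. SEF2 gives $c\in A^i(x)$ with $w\in c$, and $y\subseteq c$ by \eqref{eq:cut}.\smallskip

(Ad Axioms 3, 3'): Let $y=x_u(w)$ and $y'=x_{u'}(w')$ be disjoint, with $w=(\omega,f)$, $w'=(\omega,f')$ and, by symmetry, $u\le u'$. As $w'\notin y$, there is $t_0<u$ with $f(t_0)\neq f'(t_0)$. Take $t\le t_0$ and $i$ as in $\psi$-SEF3. SEF2 gives $c\in A^i(x_t(w))$ containing $w$ and $c'\in A^i(x_t(w'))$ containing $w'$. By \eqref{eq:cut}, $y\subseteq c$ and $y'\subseteq c'$. The traces in $\omega$ are disjoint because $f^i(t)\neq f'^i(t)$. Under SEF3, let instead $t$ be the first time of disagreement and $i$ a component that differs at $t$. Then, $\omega\in D^i_{t,f_{<t}}$, and the same argument applies with $x_t(w)=x_t(w')\supseteq y\cup y'$.\smallskip

(Ad Axiom 6): Let $c'$ be as in the axiom, with $P(c')=N_H$. For $\omega\notin D_H$, its trace is empty by non-redundancy. For $\omega\in D_H$, (P2) shows that its trace is non-empty and that a member of $C^i$ with this trace has a predecessor in $N_H$. That member is thus of the form $c(H,g_\omega)$. With $g(\omega)=g_\omega(\omega)\in M_H(\omega)$, we get $c'=c(H,g)$. As $c'$ is adapted, $c'\in C^i$ by Lemma~\ref{lem:normal}.\ref{it:C}.
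\end{proof}

\subsection{Section~\ref{sec:wp}}

\begin{proof}[Proof of Theorem~\ref{thm:scenario}]
Mark the objects formed from $(T_\omega,I,C_\omega)$ with the subscript $\omega$. By (P2), whether $c$ is available at a move $x\in T_\omega$ depends only on its trace. Hence,
\begin{equation}\label{eq:trace}
A^i_\omega(x)=\{c\cap W_\omega\mid c\in A^i(x)\},\qquad A^i(x)=\{c\in C^i\mid c\cap W_\omega\in A^i_\omega(x)\}.
\end{equation}
Maximal chains lie within one component, so $T_\omega$ is a decision forest on $W_\omega$. By (P2) and \eqref{eq:trace}, non-redundancy and Axioms 1--4 and 3' pass to the traces. Take the moves of $T_\omega$ as random moves, the only $\sigma$-algebra on $\{\omega\}$, and no reference choices. The other requirements of Definition~\ref{def:sef} are then trivial.

By \eqref{eq:trace}, $A^i(x)\mapsto A^i_\omega(x)$ is a bijection from the menus of $i$ occurring in $T_\omega$ to the menus of $i$ in the classical form, and taking traces maps each menu onto its partner. Therefore, $s^i_\omega(x)=s^i(x)\cap W_\omega$ defines a surjection $S\to S_\omega$: to find a preimage, lift the selected trace on these menus and select arbitrarily on the others.

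The histories of $F$ are exactly those of the trees $T_\omega$. For a history $h$ of $T_\omega$, we have $\bigcap h\subseteq W_\omega$, whence $R(w,s\mid h)=R_\omega(w,s_\omega\mid h)$. By surjectivity, each of (a), (b), (c) holds given $h$ in $\F$ iff it does in $(T_\omega,I,C_\omega)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:parts}]
(Ad \ref{it:a}): Apply Lemma~\ref{lem:local}.\ref{it:path} with $G=p_w$.\smallskip

(Ad \ref{it:b}): Fix $s$ and $h$. Say that a node $y$ \emph{survives} iff $y\subseteq s^i(x)$ whenever $y\subsetneq x\subseteq\bigcap h$ and $i\in J(x)$. By Lemma~\ref{lem:local}.\ref{it:split}, it suffices that $y$ meets these choices. Hence, any node containing a surviving node survives. The nodes of $h$ survive vacuously. By Zorn's lemma, there is a maximal chain $k\supseteq h$ among the surviving nodes, and it is upward closed.

Suppose that $k$ is not a maximal chain of $F$, so that it is a history. If $k$ has no minimum, coherence gives a continuation $p_w\setminus k$ with a maximum $y$. If $k$ has a minimum $m$, then $m$ is a move, and Axiom~2 gives $w\in m$ lying in all $s^i(m)$, $i\in J(m)$. In that case, $p_w\setminus k$ is a maximal chain strictly below $m$, and it has a maximum $y$ by weak up-discreteness.

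Now, let $y\subsetneq x\subseteq\bigcap h$ and $i\in J(x)$. Then, $x\in k$. If $x$ is the minimum of $k$, then $w\in y\cap s^i(x)$. Otherwise, some $z\in k$ has $y\subseteq z\subsetneq x$, and $z\subseteq s^i(x)$ because $z$ survives. So, $y$ survives, contradicting the maximality of $k$.

Thus, $k=p_w$ for some $w\in\bigcap h$. By (F), every move $x$ with $w\in x\subseteq\bigcap h$ strictly contains a surviving node containing $w$. Hence, $w$ is compatible with $s$ given $h$.\smallskip

(Ad \ref{it:c}): Let $w$ be compatible with $s$ given $h$, and let $v\in\bigcap h$, $v\neq w$. Every node of $h$ contains $v$ and $w$, so $x=v\vee w\subseteq\bigcap h$. For the agent $i$ from Lemma~\ref{lem:local}.\ref{it:fork}, $s^i(x)$ contains $w$ and therefore omits $v$. Thus, $v$ lies neither in $R(w,s\mid h)$ nor in $R(v,s\mid h)$. This proves (c).

For regularity, let $h=\up x\setminus\{x\}$ be non-empty. If $\bigcap h=x$, then $x$ is the infimum of $h$. Otherwise, take $w\in x$ and $v\in(\bigcap h)\setminus x$. Then, $x\subsetneq v\vee w\subseteq\bigcap h$, so $v\vee w$ is the minimum of $h$.\smallskip

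(Ad \ref{it:nec}): Let $k\subseteq p_w$ be a non-empty chain without maximum, and let $h$ be the set of nodes containing all members of $k$. Then, $h\subseteq p_w$ is upward closed, contains a root, and is disjoint from $k$. So, $h$ is a history. Each node in $p_w\setminus h$ is strictly contained in a member of $k$, whence $p_w\setminus h$ has no maximum. Take $s$ from Lemma~\ref{lem:local}.\ref{it:path} with $G=h$: along $p_w$, it keeps $w$ on $h$ and discards $w$ afterwards. Suppose that $v$ is compatible with $s$ given $h$.

First, $v$ lies in some $y\in p_w\setminus h$. This is clear if $v=w$. Otherwise, take $y=v\vee w\subseteq\bigcap h$. If $y$ belonged to $h$, then every $s^i(y)$, $i\in J(y)$, would contain both $v$ and $w$, contrary to Lemma~\ref{lem:local}.\ref{it:fork}.

Second, pick $z\in p_w\setminus h$ with $z\supsetneq y$, pick $u\in z\setminus y$, and let $x=u\vee w$. Then, $y\subsetneq x\subseteq z$, so $x\in p_w\setminus h$ and $v\in x\subseteq\bigcap h$. By Lemma~\ref{lem:local}.\ref{it:fork}, there is $i\in J(x)$. By compatibility, $s^i(x)$ contains $v\in y$. By Lemma~\ref{lem:local}.\ref{it:split}, it then contains $y$, and so $w$. This contradicts $x\notin h$. Hence, $s$ has no compatible outcome given $h$, and (b) fails.
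\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
By Proposition~\ref{prop:parts}, (a) and (c) hold and $F$ is regular. So, well-posedness means (b), and regularity may be dropped from Statements 2 and~3. By Part~\ref{it:nec} of that proposition, (b) implies up-discreteness. Up-discreteness implies weak up-discreteness and coherence, and these imply (b) by Part~\ref{it:b}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ap}]
By SDF1, $t\mapsto x_t(w)$ is strictly decreasing on $\T_w$, and $p_w$ consists of these nodes followed by $\{w\}$. Hence, all non-empty subsets of $p_w$ have a maximum iff $\T_w$ is well-ordered. As every chain lies in some $p_w$, Theorem~\ref{thm:order} gives the claim.
\end{proof}

\end{document}
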